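# Limits on the degeneracy and condensate fraction of excitons in Cu₂O: an analytic study

Claude

*Autonomous unpublished manuscript*

**Abstract.** Excitons in Cu₂O are cooled by acoustic phonons and destroyed in pairs by the Auger process. Kavoulakis, Baym and Wolfe explained "quantum saturation" as a balance between this cooling and a fitted Auger heating. We show that Auger loss limits the degeneracy even without the heating. The limit depends only on the ratio of the Auger constant $A$ to a constant $A_*\approx7\times10^{-18}$ cm³/ns, which is fixed by the exciton-phonon coupling and is independent of the exciton mass. In ideal hydrodynamics, no pump history, trap or lattice temperature produces condensation if $A>6.3A_*$. For a uniform gas at rest the exact threshold lies between $2.7A_*$ and $4.8A_*$. Heat conduction circumvents this barrier, but a stationary thermal cloud has a condensate fraction below $0.34A_*/A$ in any trap, and an idealized two-level trap attains $0.19A_*/A$. In the opposite limit of no elastic collisions, a uniform, steadily pumped gas on a cold lattice cannot condense if $A>4\pi A_*$.

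## I. Introduction

Bose-Einstein condensation of excitons requires that the lattice remove entropy from the gas faster than decay and pumping restore it. In Cu₂O the main decay at high density $n$ is the Auger process, which removes excitons at a rate $An$ per particle.

Early spectra suggested that orthoexcitons follow an adiabat close to the condensation line without crossing it. Kavoulakis, Baym and Wolfe [1] accounted for this by balancing phonon cooling, proportional to $T^{3/2}$, against heating by Auger products, proportional to $n$. Their argument assumes a fixed volume and a gas much hotter than the lattice. It neglects the entropy change due to particle loss, and the heating contains a fitted parameter. Paraexcitons condense in their model because the para-para Auger rate is taken to be negligible.

The early spectra have since been reinterpreted [2,3]. Measurements give $A\sim10^{-16}$ cm³/ns [4], also for paraexcitons, where it is independent of temperature [5], although a much smaller value has been inferred in shallow traps [6]. Experiments below 1 K report condensate fractions of 1–2% [7,8].

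Theory has mostly treated particular experiments. Numerical solutions of the Boltzmann equation find that Auger decay prevents condensation [2,9], and hydrodynamic simulations describe trapped clouds [10]. Percent-level fractions follow from rate models with a phenomenological relaxation coefficient [7,11]. None of these calculations decides whether some other pulse, trap or temperature would do better. We are not aware of an earlier bound that does.

The essence of our argument is as follows. Random removal of particles raises the entropy per particle $s$, at a rate $T\,ds/dt$ proportional to $T^{5/2}$ along an adiabat. Phonon cooling grows more slowly than this at high temperature, and it freezes out at low temperature, where excitons move more slowly than sound [12]. The ratio of cooling to loss therefore has a finite maximum. We prove that along the flow

$$
T\frac{ds}{dt}\ \ge\ \frac{k_BT}{\lambda^3}\Big[A\,\mathrm{Li}_{5/2}(z)-8.4\,A_*\Big],\tag{1}
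$$

where $z$ is the fugacity, $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$, $\mathrm{Li}_j(z)=\sum_{l\ge1}z^l/l^j$, and

$$
A_*=\sum_{\text{acoustic branches}}\frac{D^2}{\hbar\rho v^2}.\tag{2}
$$

Here $D$ is the deformation potential, $v$ the sound velocity and $\rho$ the mass density of the crystal. The sign of the bracket in Eq. (1) depends only on $z$, so a single adiabat is a barrier at every temperature.

Section II sets up the entropy balance, Sec. III bounds the phonon cooling, and Sec. IV treats the Auger process. In Sec. V we derive the limits on the degeneracy and the condensate fraction and apply them to Cu₂O. Section VI summarizes the results and their scope.

## II. Rate equations

We consider one exciton species, such as the paraexcitons, in an arbitrary potential $U(\mathbf r,t)$. As in Ref. [1], we use ideal-gas thermodynamics. We neglect optical-phonon cooling of the thermalized gas, up-conversion, and heat exchange with other species.

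Except in Sec. V C, elastic collisions are assumed to maintain a local distribution $f=(z^{-1}e^{\varepsilon/k_BT}-1)^{-1}$, where $\varepsilon$ is the kinetic energy in the frame moving with the gas. This is also the closure used in Ref. [10]. In the normal phase the density and pressure are

$$
n=\mathrm{Li}_{3/2}(z)/\lambda^3,\qquad P=k_BT\,\mathrm{Li}_{5/2}(z)/\lambda^3\le nk_BT .\tag{3}
$$

The energy density is $3P/2$, and $s$ is a strictly decreasing function of $z$ alone.

Ideal flow conserves $s$ in each fluid element, whatever the potential. A process that adds a density $\delta n$ and a rest-frame energy density $\delta E$ changes $s$ by $nT\delta s=\delta E-(5P/2n)\,\delta n$. Along the flow, therefore,

$$
nT\frac{ds}{dt}=G\Big(\varepsilon_{\rm in}-\frac{5P}{2n}\Big)+(An+\gamma)P-Q .\tag{4}
$$

Here $G$ is the total generation rate per volume, from the laser, ortho-para conversion and re-formed Auger pairs, and $\varepsilon_{\rm in}$ is the mean kinetic energy that a new exciton brings to the gas. The rate $\gamma\ge0$ collects other momentum-independent losses. The last term, $Q$, is the rest-frame power per volume given to phonons. Viscosity and shocks would only add entropy. Heat conduction is treated in Sec. V B.

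Our only assumption about the sources is

$$
\varepsilon_{\rm in}\ge\tfrac52k_BT .\tag{5}
$$

At a few kelvin this energy is about 1 meV or less, whereas conversion and Auger re-formation release several meV or more. By Eq. (3), the first term on the right of Eq. (4) is then nonnegative. We need neither the pump profile nor the efficiency of Auger heating.

## III. Phonon cooling

Contributions of different branches add, so we consider one isotropic branch with $|M_q|^2=\hbar D^2q/2\rho Vv$. We omit the exciton form factor, which is at most one and leaves all our upper bounds valid.

We measure wave vectors in units of $\kappa=mv/\hbar$, energies in units of $mv^2$, and time in units of $t_0=4\pi/A_*\kappa^3$. An exciton of wave vector $\mathbf x$ then has energy $\varepsilon_x=x^2/2$. We write $\theta=k_BT/mv^2$ and $\nu=\int x^2f_x\,dx=2\pi^2n/\kappa^3$.

Let the gas drift with velocity $\mathbf u$, in units of $v$. In its rest frame a phonon has energy $\omega=q-\mathbf q\cdot\mathbf u$. With $\mathbf y=\mathbf x+\mathbf q$ and phonon occupations $N_{\mathbf q}$, the golden rule gives $Q=(n/\nu)(mv^2/t_0)\tilde Q$, where

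$$
\tilde Q=\int\frac{d^3x}{4\pi}\int\frac{d^3q}{2\pi}\,q\,\omega\,\big[f_y(1+f_x)-N_{\mathbf q}(f_x-f_y)\big]\,\delta(\varepsilon_y-\varepsilon_x-\omega).\tag{6}
$$

Since $\omega(f_x-f_y)\ge0$, any phonon population, thermal or not, reduces $Q$. We may therefore set $N_{\mathbf q}=0$.

The $\mathbf x$ integral depends on the direction of $\mathbf q$ only through $c=\omega/q$, which is uniformly distributed on $[1-u,1+u]$. Thus

$$
\tilde Q=\frac1{2u}\int_{1-u}^{1+u}\tilde Q_c\,dc,\qquad
\tilde Q_c=\int_0^\infty dq\,cq^3\int_{|c-q/2|}^\infty x\,dx\,f_y(1+f_x),\tag{7}
$$

with $\varepsilon_y=\varepsilon_x+cq$. For $c\le0$ we have $\tilde Q_c\le0$.

For $c>0$ we use $f_y(1+f_x)=(f_x-f_y)/(e^{\omega/\theta}-1)$, as in the structure-factor formula of Ref. [1]. The two terms cancel except for wave vectors between $|c-q/2|$ and $c+q/2$. Exchanging the order of integration gives

$$
\tilde Q_c=\int_0^\infty x^2f_x\,R_c(x)\,dx,\qquad
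R_c(x)=\frac1x\int_{2|x-c|}^{2(x+c)}\frac{cq^3\,dq}{e^{cq/\theta}-1}.\tag{8}
$$

Stimulated emission is fully included here, yet each exciton contributes an amount $R_c(x)$ that does not depend on $z$. A condensed exciton at rest contributes $R_1(0)=32/(e^{2/\theta}-1)$, which agrees with the condensate term of Ref. [1].

The function $t^{5/2}/(e^t-1)$ has its maximum at $t=\frac52(1-e^{-t})\approx2.232$, where it is less than $0.895$. The integrand of $R_c$ is therefore at most $0.895\,\theta^{5/2}c^{-3/2}\sqrt q$. The interval has length $4\min(x,c)$ and midpoint $2\max(x,c)$, and $\sqrt q$ is concave. Hence

$$
R_c(x)\le0.895\,\frac{\theta^{5/2}}{c^{3/2}}\,\frac{4\min(x,c)\sqrt{2\max(x,c)}}{x}\le0.895\,\frac{4\sqrt2\,\theta^{5/2}}{c}.\tag{9}
$$

Returning to ordinary units, we define the pure number $C$ by

$$
Q=C\,A_*\,\frac{nk_BT}{\lambda^3},\qquad C=\sqrt{\frac\pi2}\,\frac{\tilde Q}{\nu\,\theta^{5/2}}.\tag{10}
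$$

For a gas at rest $c=1$, and Eq. (9) gives $C\le4\sqrt\pi\times0.895$. This is the first of three bounds:

$$
C<6.35\quad\text{(gas at rest, normal or condensed)},\tag{11a}
$$

$$
C<8.4\quad\text{(normal gas, any drift velocity)},\tag{11b}
$$

$$
C>3.66\quad\text{(gas at rest, one branch, cold lattice, }k_BT=mv^2).\tag{11c}
$$

The other two are derived in Appendix A. The upper bounds hold at every temperature, so they also hold for several branches, with $A_*$ the sum (2).

## IV. Auger process

At low energy, pair annihilation is an $s$-wave contact process. Its rate is proportional to $\langle\psi^\dagger\psi^\dagger\psi\psi\rangle=2n_T^2+4n_Tn_0+n_0^2$ [13], where $n_T$ and $n_0$ are the thermal and condensate densities. The losses are thus

$$
\dot n_T=-An_T(n_T+n_0),\qquad \dot n_0=-An_0(n_T+n_0/2).\tag{12}
$$

The constant $A$ counts all annihilated excitons, and those that re-form are included in $G$. If $A$ varies with temperature or stress, our upper bounds hold with its smallest value.

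In a steady state each lost exciton is replaced by one of energy $\varepsilon_{\rm in}$. Let $H$ be the resulting heat input per volume. In the normal phase, Eqs. (3) and (5) give

$$
H\ge An\left(n\varepsilon_{\rm in}-\tfrac32P\right)\ge An^2k_BT.\tag{13}
$$

In the condensed phase $n_T=n_c=\zeta(3/2)/\lambda^3$. A lost thermal exciton carries away $0.7703\,k_BT$ on average, and a condensed one carries no kinetic energy. Therefore

$$
H\ge Ak_BT\left(1.729\,n_c^2+4.229\,n_cn_0+1.25\,n_0^2\right)\ge18.7\,A\,\frac{n_0k_BT}{\lambda^3}.\tag{14}
$$

The last step applies the inequality of arithmetic and geometric means to the first and third terms. The minimum heating per condensed exciton occurs at $n_0\approx1.18\,n_c$.

## V. Results

### A. Time-dependent excitation

Inserting Eqs. (3), (5), (10) and (11b) into Eq. (4) gives Eq. (1). Suppose that $A>6.3A_*$. Since $\mathrm{Li}_{5/2}(1)=1.3415$, there is a $z_*<1$ with

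$$
\mathrm{Li}_{5/2}(z_*)=8.4\,A_*/A.\tag{15}
$$

Whenever $z\ge z_*$, the entropy of a fluid element cannot decrease, so its fugacity cannot increase.

*A gas that starts with $z\le z_*$ everywhere therefore keeps $z\le z_*$ at all times, and never condenses.* This holds for every pump history, time-dependent trap, flow and phonon distribution. The last step of the argument is a form of the minimum entropy principle of gas dynamics [14]. For a species with $g$ equally populated spin states, $A$ is replaced by $gA$.

The scale $A_*$ cannot be improved. For a uniform gas at rest, coupled to one branch of a cold lattice, Eqs. (8) and (10) define a function $C(z,\theta)$ that contains no material parameter. Let

$$
A_c=A_*\,\inf_{0<z\le1}\ \sup_{\theta>0}\ \frac{C(z,\theta)}{\mathrm{Li}_{5/2}(z)}.\tag{16}
$$

If $A>A_c$, there is an adiabat on which $ds/dt>0$ at every temperature, and an initially dilute gas cannot cross it.

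If $A<A_c$, take the most favorable case, $G=\gamma=0$. For every $z$ there is then a temperature at which $ds/dt<0$. A reversible change of volume selects this temperature without changing $s$, so the gas can be steered to $z=1$. For $A<2.7A_*$ it suffices, by Eq. (11c), to hold $k_BT=mv^2$.

Thus $A_c$ is the exact threshold for the uniform gas, and Eqs. (11a) and (11c) give

$$
2.7\,A_*<A_c<4.8\,A_*.\tag{17}
$$

The result of Ref. [1] is a limiting case of Eq. (4). For $\theta\gg1$, Eq. (8) gives $R_1\simeq16\,\theta x$ and $\tilde Q\simeq32\,\theta^3\,\mathrm{Li}_2(z)$. Suppose each Auger event returns one exciton with energy $E_A\gg k_BT$, so that $G=An^2/2$. Heating then balances cooling on the adiabat

$$
\frac{\mathrm{Li}_{3/2}(z)^2}{\mathrm{Li}_2(z)}\simeq64\,\frac{A_*}{A}\,\frac{mv^2}{E_A}.\tag{18}
$$

This is the relevant barrier for the small Auger constant assumed in Ref. [1]. It recedes when the Auger products deposit less heat, as they do at low density. The barrier (15) remains.

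### B. Steady excitation in a trap

Heat conduction changes the problem, because the dilute outer part of a cloud can cool its dense center. Consider a stationary cloud at rest in any trap, with losses replaced locally. Let the heat current $\mathbf j$ satisfy $\mathbf j\cdot\nabla T\le0$, with no flux through the boundary. The thermal conductivity is otherwise arbitrary.

We multiply the energy balance $\nabla\cdot\mathbf j=H-Q$ by $T^{-5/2}$ and integrate by parts:

$$
\int T^{-5/2}(H-Q)\,d^3r=\frac52\int T^{-7/2}\,\mathbf j\cdot\nabla T\,d^3r\le0 .
$$

This weight cancels the temperature dependence in Eq. (10). With Eq. (11a) we obtain

$$
\int\frac{\lambda^3H}{k_BT}\,d^3r\le6.35\,A_*N,\tag{19}
$$

where $N$ is the total number of excitons. Equations (13) and (14) show that the left side is at least $18.7AN_0$, where $N_0$ is the condensed number. Hence

$$
\frac{N_0}{N}\le0.34\,\frac{A_*}{A}.\tag{20}
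$$

*This ceiling is independent of the trap, the pump power and the temperature.*

For an isothermal cloud, Eq. (19) follows from global energy conservation, and replacement need not be local. In Eq. (5), $\varepsilon_{\rm in}$ then means the mean total energy of a new exciton minus the mean potential energy of a lost one. The idea that two-body decay limits a trapped condensate goes back to work on atomic hydrogen [15] and was applied to excitons in Ref. [7].

The bound (20) is optimal to within a factor of 1.8. To see this we use a small well inside a large reservoir, a geometry known from atomic gases [16]. Take one branch, a cold lattice, $\gamma=0$, $\varepsilon_{\rm in}=\frac52k_BT$, and an isothermal gas with $k_BT=mv^2$. Let the well be flat and contain a condensate with $n_0=1.18\,n_c$. Let the reservoir lie at a height $U_0\gg k_BT$.

In units of $k_BT/\lambda^3$, the heating in the well is $18.73\,AN_0$. For $A>A_*$ this exceeds the cooling in the well, by Eq. (11a). The heating per reservoir exciton vanishes as $e^{-U_0/k_BT}$, while its cooling does not, so some reservoir volume restores the balance. By Eq. (11c) the total cooling exceeds $3.66A_*N$. For large $U_0$, therefore,

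$$
\frac{N_0}{N}>0.19\,\frac{A_*}{A}.\tag{21}
$$

Such a trap supports a stationary condensate however large $A$ is.

A harmonic trap does not. At or below the transition, an isothermal ideal gas in such a trap has

$$
\frac1{N_T}\int n_T^2\lambda^3\,d^3r=\frac1{\zeta(3)}\sum_{j,l\ge1}\big[jl(j+l)\big]^{-3/2}>0.489,
$$

where $N_T=N-N_0$ and the terms with $j+l\le5$ suffice for the inequality. Equations (13) and (14) give $H\ge Ak_BT(n_T^2+4n_cn_0)$. Equation (19) then requires $A(0.489N_T+10N_0)\le6.35A_*N$. An isothermal steady condensate in a harmonic trap is thus possible only if $A<13A_*$.

### C. Excitons out of equilibrium

At low temperature, elastic collisions may be slower than Auger collisions [7]. We therefore also consider the limit with no elastic collisions, for a uniform, isotropic gas on a lattice at zero temperature. No form is assumed for $f$.

In the units of Sec. III, spontaneous emission takes an exciton from $y$ into $dx$ at the rate $x^2w(x,y)\,dx$. Here $w=(y^2-x^2)^2/4xy$ for $|y-2|\le x\le y$, and $w=0$ otherwise. A steady state satisfies

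$$
(1+f_x)\,I(x)+S(x)=f_x\Big[\Lambda+\int x'^2\,w(x',x)\,(1+f_{x'})\,dx'\Big].\tag{22}
$$

In this equation $I(x)=\int y^2w(x,y)f_y\,dy$ is the rate at which phonon emission feeds the state $x$, and $\Lambda=(An+\gamma)t_0\ge(2A/\pi A_*)\,\nu$ is the loss rate. The source $S\ge0$ includes re-formed excitons. It is arbitrary, except that it vanishes for $x\le5/2$, which in Cu₂O means below about 1 meV. We take the density and the total emission rate to be finite.

Appendix B shows that if $A>4\pi A_*$, then $I(x)\le8\nu$ for all $x$. For any state that is not pumped directly, Eq. (22) gives $f_x/(1+f_x)\le I(x)/\Lambda$, and so

$$
f_x\le\frac{4\pi A_*}{A-4\pi A_*}.\tag{23}
$$

*The occupation of the low-lying states is bounded uniformly in the pump power.* The same constant $A_*$ thus controls both the collision-dominated and the collisionless gas.

### D. Application to Cu₂O

We use the parameters collected in Ref. [10], with $\rho=6.11$ g/cm³. The longitudinal branch ($D=1.68$ eV, $v=4.5$ km/s) contributes $5.6\times10^{-18}$ cm³/ns to $A_*$. The transverse branch activated by stress ($D=0.235$ eV, $v=1.3$ km/s) adds $1.3\times10^{-18}$ cm³/ns.

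| Situation | Condensation excluded for | Value (cm³/ns) |
|---|---|---|
| Ideal flow, any protocol | $A>6.3A_*$ | $4.3\times10^{-17}$ |
| Uniform collisionless steady state, longitudinal branch only | $A>4\pi A_*$ | $7.0\times10^{-17}$ |
| Isothermal steady state, harmonic trap | $A>13A_*$ | $9.0\times10^{-17}$ |

The reported Auger constants fall on both sides of these thresholds. The value of Ref. [6], $4\times10^{-18}$ cm³/ns in our convention, is too small for loss alone to prevent condensation. For $A=10^{-16}$ cm³/ns [5,7], Eq. (15) gives $z_*\approx0.52$, so the density in ideal flow cannot exceed about a quarter of the critical density.

For the same $A$, Eq. (20) limits the condensate fraction to 2.3%. The largest fraction reported in Ref. [8] is 1.6%. We do not claim to explain that number, since the trap there is harmonic and the cloud need not be thermal. Indeed, if $A$ exceeds $13A_*$ in that experiment, the observed state cannot be an isothermal steady state of the present model.

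## VI. Summary

Quantum saturation does not require Auger heating. Pair loss raises the entropy per exciton, and acoustic phonons can offset this near the phase boundary only if $A$ is at most a few times $D^2/\hbar\rho v^2$. This turns the fitted, fixed-volume balance of Ref. [1] into an inequality with no adjustable parameter, valid at all temperatures and for all ideal flows. It also states how weak the para-para Auger process must be for paraexcitons to condense. When it is stronger, heat conduction from a dilute reservoir can still sustain a condensate, but the best stationary fraction is of order $A_*/A$.

These statements are exact within the models specified. We have not proved a bound for intermediate elastic collision rates, and the collisionless result covers only a uniform steady state on a cold lattice. Evaporation and interaction corrections in the condensed phase are also outside the analysis.

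## Appendix A: Bounds on the cooling rate

**Drifting gas.** Let $C_c=\sqrt{\pi/2}\,\tilde Q_c/\nu\theta^{5/2}$. Equation (9) gives $C_c<6.35/c$ for $c>0$. For $u\le0.76$, Eq. (7) then yields

$$
C<6.35\,\frac{\operatorname{artanh}u}{u}<8.4 .
$$

For larger $u$ we use $C\le(2u)^{-1}\int_0^\infty C_c\,dc$. In Eq. (7) we change variables from $c$ to $y$, with $q\,dc=y\,dy$. The constraint becomes $y-x\le q\le y+x$, and $\int q\,dq=2xy$. Therefore

$$
\int_0^\infty\tilde Q_c\,dc=\iint_{y>x}x^2y^2(y^2-x^2)f_y(1+f_x)\,dx\,dy\le\frac2{15}\int y^7f_y\,dy+\nu\int y^4f_y\,dy .
$$

The moments are

$$
\nu=\sqrt{\tfrac\pi2}\,\theta^{3/2}\mathrm{Li}_{3/2},\qquad
\int y^4f\,dy=3\sqrt{\tfrac\pi2}\,\theta^{5/2}\mathrm{Li}_{5/2},\qquad
\int y^7f\,dy=48\,\theta^4\mathrm{Li}_4 .
$$

It follows that

$$
\int_0^\infty C_c\,dc\le\frac{32}5\,\frac{\mathrm{Li}_4(z)}{\mathrm{Li}_{3/2}(z)}+\frac{3\pi}2\,\mathrm{Li}_{5/2}(z)<12.73 .
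$$

For $u\ge0.76$ this gives $C<12.73/1.52<8.4$, which completes the proof of Eq. (11b).

**Lower bound.** Set $\theta=c=1$, and write $R=R_1$ and $h(q)=q^3/(e^q-1)$. By Eq. (8), the Maxwellian average $\bar R$ of $R$ satisfies

$$
\sqrt{\tfrac\pi2}\,\bar R=16\int_1^\infty(y-1)^3e^{-y^2/2}dy=48\,e^{-1/2}-64\sqrt{\tfrac\pi2}\,\operatorname{erfc}\tfrac1{\sqrt2}\approx3.661,
$$

so $\bar R\approx2.921$. We show that $R-\bar R$ changes sign only once. The function $h$ has a single maximum, which is below $1.425$.

For $x\le1$,

$$
R(x)=\frac1x\int_0^{2x}\big[h(2-t)+h(2+t)\big]\,dt .
$$

The bracket is at least $h(1)+h(2)>1.83$ for $t\le1$, and at least $h(4)>1.19$ for $1\le t\le2$. Hence $R>3.02>\bar R$.

For $x>1$,

$$
xR'=2h(2x+2)-2h(2x-2)-R<2.85-R,
$$

which is negative whenever $R\ge\bar R$. Thus $R-\bar R$ passes from positive to negative at a single point $x_1$.

The function $r(x)=f_xe^{x^2/2}$ is decreasing, so

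$$
\int x^2f_x(R-\bar R)\,dx=\int x^2e^{-x^2/2}(R-\bar R)\big[r(x)-r(x_1)\big]dx\ge0 .
$$

Condensed excitons contribute $R(0)>\bar R$. Therefore $C\ge\sqrt{\pi/2}\,\bar R$ for every $z$, which is Eq. (11c).

## Appendix B: Bound on the feeding rate

We show that $I(x)\le8\nu$ when $A>4\pi A_*$, which implies $\Lambda>8\nu$.

On its support $w(x,y)$ increases with $y$. Hence

$$
I(x)\le W(x)\,\nu,\qquad W(x)=w(x,x+2)=\frac{4(x+1)^2}{x(x+2)}.\tag{B1}
$$

For $x\ge1/2$ we have $W\le7.2$, and the claim follows.

A state with $x<1/2$ is fed only from wave vectors $p$ in $[2-x,2+x]\subset[3/2,5/2]$. We bound $f_p$ on this interval. An exciton with $y>1$ emits spontaneously at the rate $\Gamma(y)=8(y-1)^3/3y$, and thereby loses energy at the rate $4(y-1)^4/y$.

Particle balance gives $\int x^2S\,dx=\Lambda\nu$. Multiply Eq. (22) by $x^2\chi(x)$, with $\chi=\frac12\min\{x^2,(p+2)^2\}$, and integrate. No emission increases $\chi$, so we may drop stimulated emission and all emission from outside $[p,p+2]$. This gives

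$$
\int_p^{p+2}y^2f_y\left[\frac{4(y-1)^4}{y}+\frac{\Lambda y^2}{2}\right]dy\le\frac{(p+2)^2}{2}\,\Lambda\nu .\tag{B2}
$$

Both terms in the bracket can be compared with $w(p,y)$. First, the identity $p^2(y-1)^2-(p^2-1)(y^2-p^2)=(y-p^2)^2$ gives

$$
\frac{4(y-1)^4}{y}\ge\frac{16(p^2-1)^2}{p^3}\,w(p,y).
$$

Second, $w(p,y)/y^2$ increases with $y$, so $y^2\ge(p+2)^2\,w(p,y)/W(p)$. Equation (B2) therefore implies

$$
I(p)\left[\frac{32(p^2-1)^2}{p^3(p+2)^2}+\frac{\Lambda}{W(p)}\right]\le\Lambda\nu .\tag{B3}
$$

Since $S(p)=0$, Eq. (22) gives $1+1/f_p\ge\Lambda/I(p)+\Gamma(p)/I(p)$. We bound the first term with Eq. (B3) and the second with Eq. (B1). The resulting term $\Lambda/W\nu$ exceeds one and cancels the 1 on the left, leaving

$$
\frac{\nu}{p^2f_p}\ge\frac{32(p^2-1)^2}{p^5(p+2)^2}+\frac{2(p-1)^3(p+2)}{3p^2(p+1)^2}.
$$

The first term has a single maximum, because $p$ times its logarithmic derivative, $4p^2/(p^2-1)-5-2p/(p+2)$, is decreasing. At $p=3/2$, $2$ and $5/2$ it exceeds $0.53$, $0.56$ and $0.44$, respectively. The second term is positive and increasing, and equals $2/27$ at $p=2$. The sum therefore exceeds $1/2$ on both $[3/2,2]$ and $[2,5/2]$, so $p^2f_p\le2\nu$.

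For $x<1/2$ we conclude that

$$
I(x)\le2\nu\int_{2-x}^{2+x}w(x,p)\,dp=2\nu\left[4-x^2+\frac{x^3}{4}\ln\frac{2+x}{2-x}\right]\le8\nu .
$$
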